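\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[hcentering, vcentering, total={5.9in, 8.2in}]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\S{\mathbb{S}}
\def\CP{\mathbb{CP}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\W{\mathcal{W}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}

\title{Every closed parallelisable $4$-manifold is an Engel CR submanifold of $\mathbb{C}^3$}
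\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a closed oriented $4$-manifold embeds in $\mathbb{C}^3$ with Engel complex tangencies if and only if it is parallelisable. For such a manifold, every smooth isotopy class of embeddings contains an embedding of this kind, and every homotopy class of framings is realised by one. These statements follow from a parametric, $C^0$-dense existence $h$-principle for immersions and embeddings into almost complex $6$-manifolds. We also show that the Engel structures induced by embeddings into $\mathbb{C}^3$ form an open set.

This settles a conjecture and a question of Fern\'andez, del Pino and Zhou, who constructed immersions of circle bundles and embeddings of trivial circle bundles.
\end{abstract}
\maketitle

\section{Introduction}

A plane field $\D$ on a $4$-manifold $N$ is Engel if $\E=[\D,\D]$ has rank $3$ and $[\D,\E]=TN$. The existence problem for these structures is well understood. Vogel \cite{Vogel} showed that every parallelisable $4$-manifold carries one, and Casals, P\'erez, del Pino and Presas \cite{CPPP} realised every formal class. Classification results are available for the loose \cite{CPP} and the overtwisted \cite{PV} ones.

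A plane field also arises, as the field of complex tangencies $TN\cap i\,TN$, on a $4$-dimensional submanifold of $\C^3$ without CR singularities. Eliashberg asked whether it can be Engel when $N$ is compact. Fern\'andez, del Pino and Zhou \cite{FPZ} showed that it can. They immersed every oriented circle bundle over a closed oriented $3$-manifold in this way, embedded the trivial bundles, and conjectured that the bundles of even Euler class embed as well. Their examples are thin tubes around a totally real $3$-manifold, so the fibration is essential to their method. To our knowledge no other closed examples have been found, which leaves the following problem.

\begin{question}\label{q:main}
Which closed oriented $4$-manifolds embed in $\C^3$ with Engel complex tangencies? Which isotopy classes of embeddings, and which formal classes of Engel structures, occur?
\end{question}

In contact topology the analogous requirement is very restrictive: if the complex tangencies of a closed hypersurface in $\C^2$ are contact, then they are tight. We show that in Question~\ref{q:main} the only restriction is parallelisability.

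\subsection{Statement of results}

Let $(X,J)$ be an almost complex manifold of real dimension $6$. An immersion $f:N^4\looparrowright X$ is \emph{co-real} if
\[
\D^f\coloneqq df^{-1}\big(df(TN)\cap J\,df(TN)\big)
\]
has rank $2$. In that case $J$ induces a complex structure on $\D^f$, which we also call $J$. We say that $f$ is \emph{Engel CR} if, in addition, $\D^f$ is Engel.

A framing $v=(v_0,v_1,v_2,v_3)$ of $N$ is \emph{adapted} to $f$ if $v_1\in\D^f$ and $v_0=Jv_1$. When $f$ is Engel CR and $N$ is oriented, Lie brackets single out certain adapted framings, the \emph{Engel framings} (Definition~\ref{def:framing}). They record the formal class of $\D^f$. Our main result is an existence $h$-principle:

\begin{theorem}\label{thm:main}
Let $N$ be a closed $4$-manifold and let $f:N\looparrowright(X,J)$ be a co-real immersion with an adapted framing $v$. Then there is a path $(f_\tau,v^\tau)$, $\tau\in[0,1]$, of co-real immersions with adapted framings, starting at $(f,v)$, such that:
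\begin{enumerate}[label=(\roman*)]
\item $f_1$ is Engel CR and $v^1$ is an Engel framing of it;
\item all the $f_\tau$ lie in a prescribed $C^0$-neighbourhood of $f$;
\item if $f$ is an embedding, then so is every $f_\tau$.
\end{enumerate}
The same holds for smooth families of pairs $(f,v)$ parametrised by a closed manifold.
\end{theorem}

\begin{remark}
An adapted framing exists exactly when $\D^f$ and $TN/\D^f$ are trivial bundles. For oriented $N$ this is also necessary for $f$ to be homotopic, through co-real immersions, to an Engel CR one. The hypothesis of Theorem~\ref{thm:main} is therefore sharp.
\end{remark}

The proof corrugates $f$ in the direction of $v_0$, so that at small scale it resembles a tube $\R^3+i\gamma(\R)\subseteq\C^3$ over an embedded curve $\gamma$ of positive torsion. This model, and the idea of checking the Engel condition by zooming in, come from \cite{FPZ}. Convexity along a line field was used to construct abstract Engel structures in \cite{CPPP,CPP}. The new difficulty is that $v_0$ is an arbitrary non-vanishing vector field, so there is no global phase along which to corrugate. We replace the phase by a map to an odd-dimensional sphere that almost intertwines $v_0$ with a fast Hopf flow. We then need a family of \emph{embedded} curves of positive torsion that is equivariant under the Hopf flow, and constructing it is the main step.

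Slapar \cite{Slapar}, using Gromov's $h$-principle, showed that a closed oriented $4$-manifold has a co-real embedding in $\C^3$ precisely when it is parallelisable. The Engel condition imposes nothing further:

\begin{theorem}\label{thm:C3}
A closed, connected, oriented $4$-manifold $N$ admits an Engel CR embedding into $\C^3$ if and only if it is parallelisable. In that case:
\begin{enumerate}[label=(\roman*)]
\item every smooth embedding $N\hookrightarrow\C^3$ is isotopic to an Engel CR embedding, by an arbitrarily $C^0$-small isotopy;
\item every framing of $N$ is homotopic to an Engel framing of some Engel CR embedding $N\hookrightarrow \C^3$.
\end{enumerate}
\end{theorem}

By (ii), every Engel structure on $N$ with orientable plane field is formally homotopic to the complex tangencies of an embedding. The theorem covers many manifolds that are not circle bundles. One example is $(\Sigma_2\times\Sigma_2)\#2(\S^1\times\S^3)$, with $\Sigma_2$ the surface of genus two, which has positive simplicial volume. For circle bundles we obtain the conjecture of \cite{FPZ}, with no condition on the Euler class and with any target:

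\begin{corollary}\label{cor:bundles}
Every closed parallelisable $4$-manifold has an Engel CR embedding into every almost complex $6$-manifold. This applies in particular to every oriented $\S^1$-bundle over a closed oriented $3$-manifold.
\end{corollary}

It is also asked in \cite[Section 1.1]{FPZ} whether every perturbation of an induced Engel structure comes from a perturbation of the embedding. The answer is yes.

\begin{theorem}\label{thm:open}
Let $N$ be a closed oriented $4$-manifold, $f:N\looparrowright\C^3$ an Engel CR immersion, and $\mathcal V$ a $C^\infty$-neighbourhood of $f$. Then every plane field sufficiently $C^\infty$-close to $\D^f$ equals $\D^g$ for some $g\in\mathcal V$. In particular, $g$ can be taken to be an embedding if $f$ is one.
\end{theorem}

Two problems are not resolved here:
\begin{itemize}
\item Theorem~\ref{thm:main} is not relative. We do not know whether formally isotopic Engel CR embeddings are isotopic through Engel CR embeddings.
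\item We do not know whether every Engel structure with orientable plane field on a closed oriented $4$-manifold is exactly induced by an embedding. In particular, the question about Cartan prolongations in \cite{FPZ} remains open.
\end{itemize}

\subsection{Outline}

Section~\ref{sec:prelim} introduces Engel framings and the local model. Section~\ref{sec:curves} constructs the equivariant family of curves. Section~\ref{sec:corrugation} uses it to corrugate co-real immersions and proves Theorem~\ref{thm:main}. Theorem~\ref{thm:C3} and Corollary~\ref{cor:bundles} are deduced in Section~\ref{sec:C3}. Theorem~\ref{thm:open} is proved in Section~\ref{sec:open}, independently of Sections~\ref{sec:curves}--\ref{sec:C3}.

\section{Preliminaries}\label{sec:prelim}

We work in the smooth category. The standard basis of $\R^3\subseteq\C^3$ is denoted $e_1,e_2,e_3$.

\subsection{Engel framings}

An Engel structure $\D$ contains a unique line field $\W$ with $[\W,\E]\subseteq\E$, called its \emph{kernel}; see for instance \cite{CPPP}. The Engel condition is $C^2$-open, and $\E$ and $\W$ depend smoothly on the $2$-jet of $\D$. Likewise, being a co-real immersion is an open condition on $(df,J)$, and $\D^f$ and its complex structure depend smoothly on these data.

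\begin{definition}\label{def:framing}
Let $f$ be Engel CR. An adapted framing $v$ is an \emph{Engel framing} if $v_1$ spans $\W$ and, for some positive functions $a$ and $b$,
\[
v_2\equiv a[v_0,v_1]\mod\D^f,\qquad v_3\equiv b[v_0,v_2]\mod\E. 
\]
\end{definition}

A non-vanishing local section $w$ of $\W$ gives the local Engel framing
\[
\big(Jw,\ w,\ [Jw,w],\ [Jw,[Jw,w]]\big).
\]
The Engel framings inducing a given orientation of $\W$ form a convex set. Replacing $w$ by $-w$ changes the sign of three of the four vectors. Hence an orientation of $N$ orients $\W$ and determines a global Engel framing, unique up to homotopy.

If $v$ is adapted to a co-real immersion $f$, then $df(v_1),df(v_2),df(v_3)$ form a complex basis of $f^*TX$. Indeed, their complex span contains $df(TN)+J\,df(TN)$, which has rank $6$.

\subsection{Tubes over space curves}

The following computation is essentially the base-independent case in \cite[Section 4]{FPZ}. We regard a curve $\gamma:\R\to\R^3$ and its derivatives as vector fields on $\R^3_x\times\R_t$ tangent to the first factor.

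\begin{lemma}\label{lem:tube}
Let $\gamma:\R\to\R^3$ be an injective immersion and put $F(x,t)=x+i\gamma(t)\in\C^3$. Then $F$ is an injective co-real immersion, $\D^F=\langle\partial_t,\gamma'\rangle$, and $J\gamma'=\partial_t$. If $\det(\gamma',\gamma'',\gamma''')>0$, then $F$ is Engel CR, with kernel $\langle\gamma'\rangle$ and Engel framing $(\partial_t,\gamma',\gamma'',\gamma''')$.
\end{lemma}

\begin{proof}
The image of $dF$ is $\R^3\oplus i\R\gamma'$. Its maximal complex subspace is spanned by $dF(\gamma')=\gamma'$ and $dF(\partial_t)=i\gamma'$. The remaining claims follow from $[\partial_t,\gamma']=\gamma''$, $[\partial_t,\gamma'']=\gamma'''$ and $[\gamma',\gamma'']=0$.
\end{proof}

\subsection{Convex curves}

A curve $T$ in $\R^3\setminus\{0\}$ is \emph{convex} if $\det(T,T',T'')>0$. This property is invariant under rotations, increasing reparametrisations, and multiplication by positive functions. Thus $\gamma$ has positive torsion exactly when $\gamma'/|\gamma'|$ is a convex curve in $\S^2$.

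We take $e_1$ as the north pole of $\S^2$, so the \emph{colatitude} of a point is its angle with $e_1$. Let $R_\theta$ be the rotation by $\theta$ about $e_1$. Suppose that a spherical curve is a graph over the longitude $\psi=\psi(t)$. It is then a positive multiple of $T=(h(\psi),\cos\psi,\sin\psi)$, where $h$ is the cotangent of the colatitude, and
\begin{equation}\label{eq:graph}
\det(T,T',T'')=(h+h_{\psi\psi})\,(\psi')^3 .
\end{equation}
In particular, a northern parallel is convex when $\psi'>0$ (\emph{eastwards}), and a southern parallel is convex when $\psi'<0$ (\emph{westwards}). We fix the northern parallel
\[
c(\psi)=\cos\tfrac{\pi}{12}\,e_1+\sin\tfrac{\pi}{12}\,(\cos\psi\,e_2+\sin\psi\,e_3),
\]
and we let $\Sigma\subseteq\S^2$ be the set of points of colatitude at most $3\pi/4$.

\section{Embedded periodic curves with positive torsion}\label{sec:curves}

Fix $m\geq1$ and let $P=\S^{2m+1}\subseteq\C^{m+1}$. The Hopf action of $t\in\R$ is written $t\cdot z=e^{2\pi it}z$, and its orbits are the fibres of $P\to\CP^m$. For a map $g$ defined on $P$ we put $g'(z)=\frac{d}{dt}\big|_{t=0}\,g(t\cdot z)$. If $g$ has zero mean on every fibre, integration by parts shows that
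\begin{equation}\label{eq:primitive}
\mathcal Ig(z)\coloneqq\int_0^1t\,g(t\cdot z)\,dt\qquad\text{satisfies}\qquad(\mathcal Ig)'=g .
\end{equation}
This section is devoted to the following result.

\begin{proposition}\label{prop:curves}
There are a map $\Gamma:P\to\R^3$ and a homotopy $A_\tau:P\to\GL^+(3,\R)$, $\tau\in[0,1]$, such that the curves
\[
\gamma_{z,\tau}(t)=te_1+\tau\,\Gamma(t\cdot z),\qquad t\in\R,
\]
have the following properties for all $z\in P$ and $\tau\in[0,1]$:
\begin{enumerate}[label=(\roman*)]
\item $\gamma_{z,\tau}$ is an injective immersion;
\item the first column of $A_\tau(t\cdot z)$ is $\gamma_{z,\tau}'(t)$;
\item $A_0=\Id$, and the columns of $A_1(t\cdot z)$ are $\gamma_{z,1}'(t)$, $\gamma_{z,1}''(t)$, $\gamma_{z,1}'''(t)$.
\end{enumerate}
In particular, every $\gamma_{z,1}$ has positive torsion.
\end{proposition}

We first construct the unit tangents, as convex curves that stay away from the south pole. We then choose the speed. Prescribing a curve through its tangent indicatrix and a reparametrisation goes back to Gromov's convex integration \cite{Gromov}. It is used for curves with torsion in \cite{FPZ} and by Ghomi and Raffaelli \cite{GR}. Here the speed also has to force embeddedness, for the whole family at once.

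\begin{remark}
The tangents cannot all stay in the open northern hemisphere, so small helices would not do. Otherwise, central projection would give locally convex closed plane curves. Their tangent directions would define a map $P\to\S^1$ of non-zero degree on the fibres, although $P$ is simply connected.
\end{remark}

\subsection{An arc that reaches the southern hemisphere}

We start with a ``telephone wire'' deformation, of the kind familiar from the work of Little \cite{Little} and Saldanha \cite{Saldanha}.

\begin{lemma}\label{lem:arc}
There are $\omega>8\pi$, an open interval $I\subseteq(\frac12,\frac34)$, and a smooth family of convex arcs $G_\tau:[0,1]\to\Sigma$, $\tau\in[0,1]$, such that:
\begin{enumerate}[label=(\roman*)]
\item $G_\tau(t)=c(\omega t)$ if $\tau=0$, if $t\leq\frac14$, or if $t$ is close to $1$;
\item $G_1|_I$ runs westwards along a southern parallel.
\end{enumerate}
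\end{lemma}

\begin{proof}
Let $Q_\beta$ be the rotation by $\beta$ about $e_3$. Choose $\phi:[0,1]\to[0,2\pi/3]$ vanishing on $[0,\frac14]$ and near $1$, and equal to $2\pi/3$ on $[\frac12,\frac34]$. Consider the arcs
\[
t\longmapsto Q_{\tau\phi(t)}\,c(\omega t),\qquad\tau\in[0,1].
\]
Their colatitude is at most $2\pi/3+\pi/12=3\pi/4$. Their convexity determinant is
\[
\omega^3\det(c,c_\psi,c_{\psi\psi})+O(\omega^2),
\]
uniformly in $t$ and $\tau$, and $\det(c,c_\psi,c_{\psi\psi})$ is a positive constant. Fix $\omega>8\pi$ so large that all these arcs are convex.

For $\tau=1$ and $t\in[\frac12,\frac34]$, the arc makes more than one turn around a circle contained in the open southern hemisphere. Let $t_*\in(\frac12,\frac34)$ be a time at which it passes through the northernmost point of this circle. Near $t_*$ the arc is a graph $h(\psi)$, and $h$ has a negative, non-degenerate maximum at $t_*$. Take a compact interval $I_0\subseteq(\frac12,\frac34)$ around $t_*$ on which $h<0$ and $h_{\psi\psi}<0$. By \eqref{eq:graph}, $\psi'<0$ on $I_0$.

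Let $\chi$ be a concave non-decreasing function that is constant near $\max h$ and is the identity up to a level above the two endpoint values of $h|_{I_0}$. Then $\chi\circ h=h$ near the ends of $I_0$, and
\[
\min_{I_0}h\leq\chi\circ h\leq h<0,\qquad(\chi\circ h)_{\psi\psi}=\chi''h_\psi^2+\chi'h_{\psi\psi}\leq0 .
\]
By \eqref{eq:graph}, the linear interpolation from $h$ to $\chi\circ h$ is a homotopy through convex arcs in $\Sigma$. The final arc satisfies (ii) on an interval $I$ around $t_*$. Concatenating the two homotopies smoothly gives $G_\tau$.
\end{proof}

\subsection{Equivariant grafting}

We need places to insert these arcs that do not interfere with one another.

\begin{lemma}\label{lem:sections}
There are finitely many closed balls $B_j\subseteq\CP^m$, whose interiors cover $\CP^m$, and sections $\sigma_j:B_j\to P$ with pairwise disjoint images.
\end{lemma}

\begin{proof}
Cover $\CP^m$ by finitely many compact sets, each contained in an open set over which $P$ is trivialised. We treat them one at a time. Let $L$ be the next one, and let $S$ be the union of the images of the sections chosen so far. The set $S$ is compact and meets each fibre in finitely many points. Hence each $b\in L$ is the centre of a closed ball $B_b$ for which there is an open arc $O_b\subseteq\S^1$ with $(B_b\times O_b)\cap S=\emptyset$. The interiors of finitely many of the $B_b$ cover $L$. For these, pick pairwise distinct points $\theta_b\in O_b$ and add the constant sections $B_b\times\{\theta_b\}$.
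\end{proof}

By compactness, we can fix $\delta\in(0,1)$ such that the \emph{boxes}
\[
\{t\cdot\sigma_j(b):b\in B_j,\ 0\leq t\leq\delta\}
\]
are pairwise disjoint. We also fix a partition of unity $\{\rho_j\}$ on $\CP^m$, with $\rho_j$ supported in the interior of $B_j$.

\begin{lemma}\label{lem:tangent}
There is a map $T:P\to\Sigma$ with $\det(T,T',T'')>0$ such that, for some functions $\psi_j:B_j\to\R$,
\begin{equation}\label{eq:north}
T(t\cdot\sigma_j(b))=c\big(\psi_j(b)+\omega t/\delta\big)\qquad\text{for all }b\in B_j,\ t\in[0,\delta/4].
\end{equation}
\end{lemma}

The idea is to cancel the eastward rotation along $c$ by an equal amount of westward rotation along the southern parallel. This is a form of Saldanha's grafting \cite{Saldanha}, which is also used in \cite{FPZ}.

\begin{proof}
Choose functions $\tau_j:B_j\to[0,1]$, vanishing near $\partial B_j$ and equal to $1$ on the support of $\rho_j$. Choose also $\kappa\geq0$, compactly supported in $I$, with $\int\kappa=1$. On the $j$th box put
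\[
H(t\cdot\sigma_j(b))=R_{-\omega t/\delta}\,G_{\tau_j(b)}(t/\delta),\qquad
g(t\cdot\sigma_j(b))=\frac{\omega}{\delta^2}\,\rho_j(b)\,\kappa(t/\delta).
\]
Near the boundary of each box we have $H=c(0)$ and $g=0$. Extend $H$ and $g$ to $P$ by these constants. The mean of $g$ over the fibre of $b$ is $\sum_j\rho_j(b)\,\omega/\delta=\omega/\delta$. By \eqref{eq:primitive} there is a function $\Psi:P\to\R$ with $\Psi'=\omega/\delta-g$. Define
\[
T=R_\Psi H.
\]
It takes values in $\Sigma$, because $\Sigma$ is invariant under the rotations $R_\theta$.

Outside the boxes $T=c(\Psi)$ and $\Psi'>0$, so $T$ is convex along the fibres there. In the $j$th box,
\[
T(t\cdot\sigma_j(b))=R_{\theta(t)}\,G_{\tau_j(b)}(t/\delta),\qquad
\theta(t)=\Psi(t\cdot\sigma_j(b))-\omega t/\delta,\qquad\theta'=-g\leq0 .
\]
Wherever $\theta$ is locally constant in $t$, this curve is convex by Lemma~\ref{lem:arc}. At all other points $\rho_j(b)\neq0$ and $t/\delta\in I$. There $\tau_j(b)=1$, so $G_{\tau_j(b)}$ runs westwards along a southern parallel. Since $\theta'\leq0$, so does $T$, which is therefore convex. Finally, $\theta$ is constant on $[0,\delta/4]$, which gives \eqref{eq:north}.
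\end{proof}

\subsection{Choosing the speed}

Put $\ell=e_1+T:P\to\R^3$. Since $T$ takes values in $\Sigma$, the vector $\ell$ is non-zero and makes an angle of at most $3\pi/8$ with both $e_1$ and $T$. As $3\pi/8+\pi/12<\pi/2$, we get
\begin{equation}\label{eq:positive}
\langle e_1,\ell\rangle>0,\qquad\langle T,\ell\rangle>0,\qquad\langle c(\psi),\ell\rangle>0\quad\text{for all }\psi .
\end{equation}
We will require every chord of our curves to pair positively with the value of $\ell$ at its final point. This implies injectivity and, unlike injectivity, it is a convex condition on the speed.

\begin{lemma}\label{lem:speed}
There is a function $\mu:P\to(0,\infty)$ such that $u=\mu T$ satisfies, for all $z\in P$:
\begin{enumerate}[label=(\alph*)]
\item $\int_0^1u(r\cdot z)\,dr=e_1$;
\item $\int_{-a}^0\langle u(r\cdot z),\ell(z)\rangle\,dr>0$ for every $a>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
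Both conditions involve one fibre at a time and are preserved by convex combinations of speeds. Using the partition of unity $\{\rho_j\}$, it therefore suffices to construct $\mu$ over a single ball $B_j$. We write $T(t)$ and $\ell(t)$ for the values at $t\cdot\sigma_j(b)$, omitting $b\in B_j$ from the notation.

Put $\alpha=\delta/4$ and $\Omega=[0,\alpha]+\Z$. By \eqref{eq:north}, \eqref{eq:positive} and compactness, there are $\varepsilon\in(0,\alpha)$ and $c_0>0$, independent of $b$, such that
\begin{equation}\label{eq:good}
\langle T(r),\ell(t)\rangle\geq c_0\qquad\text{whenever }r\in\Omega\text{ or }|r-t|\leq\varepsilon .
\end{equation}
For arbitrary $r$ and $t$ this product is at least $-2$. Choose $\Lambda>0$ with $c_0(e^{\Lambda\varepsilon}-1)>2$. Call a positive $1$-periodic function $\mu$ \emph{steep} if
\[
\mu(r)=e^{\Lambda r}\ \text{ on }[\alpha,1],\qquad\mu(r)\geq e^{\Lambda r}\ \text{ on }[1,1+\varepsilon].
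\]
Smooth steep functions exist because $[\alpha,1+\varepsilon]$ has length less than $1$.

\smallskip
\underline{Step I: Steep functions satisfy (b).} We must show that
\[
\int_{t-a}^t\mu(r)\,\langle T(r),\ell(t)\rangle\,dr>0
\]
for all $t$ and all $a>0$. By \eqref{eq:good}, the integrand is positive outside the intervals
\[
L_k=[t-a,t-\varepsilon]\cap[\alpha+k,1+k],\qquad k\in\Z .
\]
Suppose that $L_k$ is non-empty, and let $r_k$ be its right endpoint. The contribution of $L_k$ to the integral is at least $-2e^{\Lambda(r_k-k)}/\Lambda$.

Now consider $L_k^+=[r_k,r_k+\varepsilon]\subseteq[t-a,t]$. Either $r_k=t-\varepsilon$, or $r_k=1+k$ and $L_k^+\subseteq\Omega$. In both cases \eqref{eq:good} holds on $L_k^+$, so the contribution of $L_k^+$ is at least
\[
c_0(e^{\Lambda\varepsilon}-1)\,e^{\Lambda(r_k-k)}/\Lambda .
\]
Hence $L_k\cup L_k^+$ contributes a positive amount. These unions lie in the intervals $[\alpha+k,1+k+\varepsilon]$, which are pairwise disjoint because $\varepsilon<\alpha$. The whole integral is thus positive.

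\smallskip
\underline{Step II: Achieving (a).} Fix a steep function $\mu_0$ independent of $b$. On $[0,\alpha]$ the curve $T$ makes more than a full turn of $c$, since $\omega>8\pi$. Take a narrow periodic bump function $\beta_1\geq0$ such that it and its translates $\beta_2$, $\beta_3$, by $2\pi\delta/(3\omega)$ and $4\pi\delta/(3\omega)$, are supported in the interior of $\Omega$. Set
\[
y_i(b)=\int_0^1\beta_i(r)\,T(r)\,dr .
\]
By \eqref{eq:north} these three vectors are cyclically permuted by $R_{2\pi/3}$. They have positive $e_1$-component and are not parallel to $e_1$. So they form a basis of $\R^3$, and their sum is a positive multiple of $e_1$. For a sufficiently large constant $C$, the coefficients in
\[
Ce_1-\int_0^1\mu_0(r)\,T(r)\,dr=\sum_{i=1}^3a_i(b)\,y_i(b)
\]
are therefore smooth positive functions on $B_j$. For each $b$, the function $\mu_0+\sum a_i(b)\beta_i$ is again steep. Dividing it by $C$ gives a speed satisfying both (a) and (b).
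\end{proof}

\subsection{Proof of Proposition~\ref{prop:curves}}

By Lemma~\ref{lem:speed}(a) and \eqref{eq:primitive}, the map $\Gamma=\mathcal I(u-e_1)$ satisfies $\Gamma'=u-e_1$. Hence $\gamma_{z,\tau}'(t)=u_\tau(t\cdot z)$, where $u_\tau=(1-\tau)e_1+\tau u$. By \eqref{eq:positive} we have $\langle u_\tau,\ell\rangle>0$, so the curves are immersed. For $a>0$,
\[
\gamma_{z,\tau}(t)-\gamma_{z,\tau}(t-a)=(1-\tau)\,a\,e_1+\tau\int_{t-a}^tu(r\cdot z)\,dr .
\]
This vector pairs positively with $\ell(t\cdot z)$, by \eqref{eq:positive} and Lemma~\ref{lem:speed}(b). So it is non-zero, which proves (i).

The matrix $(u,u',u'')$ has determinant $\mu^3\det(T,T',T'')>0$. Taking the first column is a fibration $\GL^+(3,\R)\to\R^3\setminus\{0\}$, so $u_\tau$ lifts to a homotopy $\tilde A_\tau$ with $\tilde A_1=(u,u',u'')$. The map $\tilde A_0$ takes values in the stabiliser of $e_1$, which is homotopy equivalent to $\S^1$. As $P$ is simply connected, there is a homotopy $S_\tau$ of maps into this stabiliser with $S_0=\tilde A_0^{-1}$ and $S_1=\Id$. Then $A_\tau=\tilde A_\tau S_\tau$ satisfies (ii) and (iii). \qed

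\section{Corrugation argument: proof of Theorem~\ref{thm:main}}\label{sec:corrugation}

\subsection{Approximate phases}

If a $1$-form $\eta$ is not closed, there is no circle-valued function whose differential is a multiple $\lambda\eta$. The next lemma provides a substitute with values in a sphere. The formula is modelled on Nash's twist \cite{Nash} and on the universal connections of Narasimhan and Ramanan \cite{NR}, and the high-frequency limit is in the spirit of Donaldson \cite{Donaldson}. It is essential that the dimension of the sphere does not depend on the accuracy.

\begin{lemma}\label{lem:phase}
Let $\eta$ be a $1$-form on a closed Riemannian manifold $M$ of dimension $m$. There are numbers $\lambda_n\to\infty$ and maps $s_n:M\to\S^{2m+1}$ such that the maps
\[
T_pM\ni\xi\longmapsto s_n\big(\exp_p(\xi/\lambda_n)\big)-e^{2\pi i\eta_p(\xi)}s_n(p)
\]
tend to zero in $C^\infty$ on balls of any fixed radius, uniformly in $p\in M$.
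\end{lemma}

\begin{proof}
Fix $n$. Every point has a neighbourhood on which $\eta$ is within $1/n$ of an exact form. Take a fine triangulation of $M$. For $j=0,\dots,m$, let $U_j$ be the union of the open stars, in the barycentric subdivision, of the barycentres of the $j$-simplices. The sets $U_j$ cover $M$, and the stars making up each $U_j$ are pairwise disjoint. If the triangulation is fine enough, there is thus a function $\phi_j$ on $U_j$ with $|d\phi_j-\eta|<1/n$.

Choose functions $\chi_j$ with compact support in $U_j$ and $\sum\chi_j^2=1$. After cutting off $\phi_j$ away from the support of $\chi_j$, we may regard it as a function on $M$. Put
\[
s^\lambda=\big(\chi_0e^{2\pi i\lambda\phi_0},\dots,\chi_me^{2\pi i\lambda\phi_m}\big):M\to\S^{2m+1}.
\]
As $\lambda\to\infty$, Taylor's theorem gives
\[
\chi_j(\exp_p(\xi/\lambda))\to\chi_j(p),\qquad
\lambda\big(\phi_j(\exp_p(\xi/\lambda))-\phi_j(p)\big)\to d_p\phi_j(\xi),
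\]
in $C^\infty$ on balls and uniformly in $p$. So we can choose $\lambda=\lambda_n\geq n$ such that, for all $j$ and $p$, the $j$th component $s^\lambda_j$ satisfies
\[
\big\|s_j^\lambda(\exp_p(\xi/\lambda))-e^{2\pi i\,d_p\phi_j(\xi)}s_j^\lambda(p)\big\|_{C^n(|\xi|\leq n)}<1/n .
\]
At each $p$, either $s_j^\lambda(p)=0$ or $|d_p\phi_j-\eta_p|<1/n$. Hence $s_n=s^{\lambda_n}$ has the required property.
\end{proof}

\subsection{The corrugated maps}

Let $(f,v)$ be as in Theorem~\ref{thm:main}, and fix Riemannian metrics on $N$ and $X$. Define a $1$-form $\eta$ on $N$ by
\[
\eta(v_0)=1,\qquad\eta(v_1)=\eta(v_2)=\eta(v_3)=0.
\]
Take $\lambda_n$ and $s_n$ from Lemma~\ref{lem:phase}, and take $\Gamma=(\Gamma_1,\Gamma_2,\Gamma_3)$ and $A_\tau$ from Proposition~\ref{prop:curves} with $m=4$. For large $n$ and $\tau\in[0,1]$, define
\[
f_{n,\tau}(p)=\exp_{f(p)}\Big(\frac{\tau}{\lambda_n}\sum_{j=1}^3\Gamma_j(s_n(p))\,J\,df(v_j(p))\Big).
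\]
Then $f_{n,0}=f$, and there is a constant $C$ with
\begin{equation}\label{eq:C0}
\operatorname{dist}(f_{n,\tau}(p),f(p))\leq C/\lambda_n\qquad\text{for all }n,\tau,p .
\end{equation}

To study these maps at scale $1/\lambda_n$, we use the following charts, centred at $p$ and $f(p)$:
\[
a_p(x,t)=\exp_p\Big(tv_0(p)+\sum_{j=1}^3x_jv_j(p)\Big),\qquad
b_p(\zeta)=\exp_{f(p)}\Big(\sum_{j=1}^3\zeta_j\,df(v_j(p))\Big).
\]
Here $(x,t)\in\R^3\times\R$ and $\zeta\in\C^3$ are small, and complex scalars act through $J_{f(p)}$. Given points $p_n\in N$, write
\[
a_n=a_{p_n}(\,\cdot\,/\lambda_n),\qquad b_n=b_{p_n}(\,\cdot\,/\lambda_n).
\]
For a vector field $w$ on $N$, put $\widehat w=\lambda_n^{-1}a_n^*w$. This normalisation gives
\begin{equation}\label{eq:bracket}
\widehat{[w_1,w_2]}=\lambda_n[\widehat w_1,\widehat w_2].
\end{equation}

\begin{lemma}\label{lem:zoom}
Suppose that, along a subsequence, $p_n\to p$, $\tau_n\to\tau$ and $s_n(p_n)\to z$. Then the following limits hold along it, in $C^\infty$ on compact sets:
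\begin{enumerate}[label=(\roman*)]
\item $s_n\circ a_n(x,t)\to t\cdot z$;
\item $b_n^*J$ tends to the standard complex structure, $\lambda_n^2$ times the pull-back by $a_n$ of the metric of $N$ tends to a constant metric, and $(\widehat v_0,\dots,\widehat v_3)\to(\partial_t,\partial_{x_1},\partial_{x_2},\partial_{x_3})$;
\item $F_n\coloneqq b_n^{-1}\circ f_{n,\tau_n}\circ a_n$ tends to $F(x,t)=x+i\gamma_{z,\tau}(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) follows from Lemma~\ref{lem:phase} and the definition of $\eta$. Item (ii) holds because a rescaled smooth tensor converges to its value at the centre of the chart.

For (iii), take small $\xi=(x,t)$ and $y\in\R^3$, write $q=a_p(\xi)$, and set
\[
\Phi_p(\xi,y)=b_p^{-1}\Big(\exp_{f(q)}\sum_{j=1}^3y_j\,J\,df(v_j(q))\Big).
\]
This map is smooth in $(p,\xi,y)$ and vanishes at $(\xi,y)=0$. Since $df(v_0)=J\,df(v_1)$, its differential there is
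\[
(x,t,y)\longmapsto x+i(te_1+y).
\]
Therefore $\lambda\Phi_p(\,\cdot\,/\lambda)$ converges to this linear map as $\lambda\to\infty$, in $C^\infty$ on compact sets and uniformly in $p$. Now
\[
F_n(\xi)=\lambda_n\,\Phi_{p_n}\Big(\frac{\xi}{\lambda_n},\frac{\tau_n\,\Gamma(s_n\circ a_n(\xi))}{\lambda_n}\Big),
\]
and (iii) follows from (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that $f_\tau=f_{n,\tau}$ works for all large $n$. Property (ii) is \eqref{eq:C0}. Each remaining assertion is proved by contradiction. If it failed for infinitely many $n$, we would choose $p_n$ and $\tau_n$ at which it fails. By compactness we could then pass to a subsequence to which Lemma~\ref{lem:zoom} applies.

\smallskip
\underline{Step I: Co-reality and the Engel condition.} By Proposition~\ref{prop:curves} and Lemma~\ref{lem:tube}, every limit $F$ is a co-real immersion, and it is Engel CR when $\tau=1$. Both properties are open under $C^\infty$-convergence of the map and of the almost complex structure. They therefore hold at the origin for $(F_n,b_n^*J)$ when $n$ is large. Hence, for large $n$, all the $f_{n,\tau}$ are co-real immersions and $f_{n,1}$ is Engel CR.

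In the rescaled charts, the complex tangencies and their complex structures converge in $C^\infty$ to those of $F$. When $\tau_n=1$, so do the kernels.

\smallskip
\underline{Step II: Embeddings.} Assume that $f$ is an embedding, and suppose that $f_{n,\tau_n}(p_n)=f_{n,\tau_n}(q_n)$ with $p_n\neq q_n$. By \eqref{eq:C0}, the points $f(p_n)$ and $f(q_n)$ are at distance $O(1/\lambda_n)$. An embedding of a closed manifold is bi-Lipschitz onto its image, so $p_n$ and $q_n$ are also at distance $O(1/\lambda_n)$. Thus $q_n=a_n(\xi_n)$, where the $\xi_n\neq0$ lie in a fixed closed ball, and $F_n(\xi_n)=F_n(0)$.

On the other hand, $F$ embeds this ball, by Proposition~\ref{prop:curves}(i). Since $F_n\to F$ in $C^1$, so does $F_n$ for large $n$. This is a contradiction.

\smallskip
\underline{Step III: Framings.} Define vector fields on $N$ by
\[
\tilde v_j^\tau=\sum_{i=1}^3(A_\tau\circ s_n)_{ij}\,v_i,\qquad j=1,2,3 .
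\]
Let $v_1^\tau$ be the orthogonal projection of $\tilde v_1^\tau$ to $\D^{f_{n,\tau}}$. Put $v_0^\tau=Jv_1^\tau$, $v_2^\tau=\tilde v_2^\tau$ and $v_3^\tau=\tilde v_3^\tau$. Then $v^0=v$, because $A_0=\Id$.

In the limit of Lemma~\ref{lem:zoom}, the rescaled fields $\tilde v_j^{\tau_n}$ converge to the columns of $A_\tau(t\cdot z)$. The first column is $\gamma_{z,\tau}'$. It already lies in $\D^F$, and $J\gamma_{z,\tau}'=\partial_t$. So the rescaling of $v^{\tau_n}$ converges to the framing formed by $\partial_t$ and these three columns. It follows that, for large $n$, each $v^\tau$ is a framing adapted to $f_{n,\tau}$.

Finally, let $w$ be the orthogonal projection of $v_1^1$ to the kernel of $\D^{f_{n,1}}$, and put
\[
v^*=\big(Jw,\ w,\ \lambda_n^{-1}[Jw,w],\ \lambda_n^{-2}[Jw,[Jw,w]]\big).
\]
By Lemma~\ref{lem:tube} and \eqref{eq:bracket}, its rescaling converges to $(\partial_t,\gamma',\gamma'',\gamma''')$, where $\gamma=\gamma_{z,1}$. By Proposition~\ref{prop:curves}(iii), the rescaling of $v^1$ has the same limit. For large $n$, then, $v^*$ is an Engel framing, and the segment from $v^1$ to $v^*$ consists of adapted framings. We append this segment to the path, keeping the map $f_{n,1}$ fixed.

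\smallskip
\underline{Step IV: Families.} Suppose that $(f,v)$ depends smoothly on a point $k$ of a closed manifold $K$. The forms $\eta$ assemble into a $1$-form on $N\times K$ that vanishes on $TK$. Apply Lemma~\ref{lem:phase} to this form, using a product metric, and apply Proposition~\ref{prop:curves} with $m=4+\dim K$. For the member indexed by $k$, use the restriction of $s_n$ to $N\times\{k\}$ in the formulas above. All the resulting objects depend smoothly on $k$.

The sequences in the arguments above now include parameters $k_n\in K$, which we may assume to converge. Lemma~\ref{lem:zoom} holds with the same proof, and the constants in \eqref{eq:C0} and Step II are uniform in $k$. Hence one large $n$ works for the whole family.
\end{proof}

\section{Proof of Theorem~\ref{thm:C3} and Corollary~\ref{cor:bundles}}\label{sec:C3}

In this section $N$ is closed and connected. A fibrewise injective linear map $TN\to\C^3$ is \emph{co-real} if the image of each fibre spans $\C^3$ over $\C$. Adapted framings are defined for such maps exactly as for immersions. We use Gromov's $h$-principle for co-real embeddings; see \cite[Section 2.4.5]{Gromov} and \cite[Section 19.4]{EM}.

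\begin{proposition}[Gromov]\label{prop:gromov}
Let $f:N\hookrightarrow\C^3$ be an embedding such that $df$ is homotopic, through fibrewise injective maps, to a co-real map $\mathcal F$. Then there is an arbitrarily $C^0$-small isotopy from $f$ to a co-real embedding whose differential is homotopic to $\mathcal F$ through co-real maps.
\end{proposition}

A framing of $N$ determines a spin structure. So does an embedding into $\C^3=\R^6$ together with a framing of its normal bundle.

\begin{lemma}\label{lem:spin}
Let $f:N\hookrightarrow\C^3$ be an embedding with a normal framing $(\nu_1,\nu_2)$, and let $v$ be a framing of $N$ inducing the same spin structure. Then there is an arbitrarily $C^0$-small isotopy from $f$ to an Engel CR embedding that has an Engel framing homotopic to $v$.
\end{lemma}

\begin{proof}
For $p\in N$, let $U(p)$ be the real linear automorphism of $\C^3$ given by
\[
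(ie_1,e_1,e_2,e_3,ie_2,ie_3)\longmapsto\big(df(v_0),df(v_1),df(v_2),df(v_3),\nu_1,\nu_2\big).
\]
After changing the sign of $\nu_2$ if necessary, we have $U:N\to\GL^+(6,\R)$. The hypothesis on spin structures says that $U$ lifts to the double cover, which retracts onto $\Spin(6)$. Since $\Spin(6)/\SU(3)\cong\S^7$ and $\dim N=4$, there is a homotopy $U_\tau$ from $U$ to a map $U_1:N\to\SU(3)$.

Let $\mathcal F_\tau$ send $(v_0,v_1,v_2,v_3)$ to the image of $(ie_1,e_1,e_2,e_3)$ under $U_\tau$. Then $\mathcal F_0=df$, the map $\mathcal F_1$ is co-real, and $v$ is adapted to $\mathcal F_1$. Apply Proposition~\ref{prop:gromov}. Along the resulting homotopy of co-real maps the adapted frames form a fibre bundle. So $v$ deforms to an adapted framing of the co-real embedding that we obtain. Theorem~\ref{thm:main} completes the proof.
\end{proof}

To prescribe the spin structure, we follow the strategy used by Cappell and Shaneson \cite{CS} and by Ruberman \cite{Ruberman} to embed $4$-manifolds in $\R^6$. It rests on a well-known consequence of Smale's classification, whose proof we recall.

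\begin{lemma}\label{lem:five}
Every closed, simply connected, spin $5$-manifold $Y$ embeds in $\R^6$.
\end{lemma}

\begin{proof}
By \cite{Smale}, such a manifold is determined up to diffeomorphism by $H_2(Y)$, and this group has the form $\Z^r\oplus\Theta\oplus\Theta$ with $\Theta$ finite. Take a connected finite $2$-complex $L$ with $H^1(L)=0$ and $H^2(L)=\Z^r\oplus\Theta$. Embed it in $\S^5$ by general position, and let $V$ be the complement of an open smooth regular neighbourhood of it. Then $V$ is simply connected and has connected boundary. Alexander duality gives $H_2(V)=\Z^r\oplus\Theta$ and $H_3(V)=0$, so $H^3(V)=\Theta$.

After rounding corners, $Y'=\partial(V\times[0,1])$ is a hypersurface of $\S^6$ diffeomorphic to the double of $V$. It is spin and simply connected. The homology sequence of the pair $(V\times[0,1],Y')$ and Lefschetz duality give
\[
0\to H^3(V)\to H_2(Y')\to H_2(V)\to0,
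\]
and the inclusion $V\subseteq Y'$ splits this sequence. Thus $H_2(Y')\cong H_2(Y)$, and $Y'\cong Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C3}]
If $N$ is oriented and has an Engel CR embedding, then it has an Engel framing, so it is parallelisable. From now on assume that $N$ is parallelisable. The existence of an embedding will follow from (ii).

For (i), let $f:N\hookrightarrow\C^3$ be a smooth embedding. Its normal bundle is an oriented plane bundle whose Euler class is pulled back from $H^2(\C^3)=0$. Choose a normal framing. The induced spin structure is a principal bundle with group $\Spin(4)=\SU(2)\times\SU(2)$. Over a closed oriented $4$-manifold, such a bundle is classified by its two second Chern numbers. These are rational linear combinations of the Euler and Pontryagin numbers of $TN$, so they vanish. The bundle therefore has a section, which projects to a framing of $N$ inducing this spin structure. Now apply Lemma~\ref{lem:spin}.

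For (ii), let $v$ be a framing, and give $N$ the orientation and spin structure of $v$. The signature of $N$ vanishes, and the signature is injective on the spin cobordism group in dimension $4$; see \cite{Kirby}. Hence $N$ is the spin boundary of a compact connected spin $5$-manifold $V$. By surgery on circles in its interior, we may assume that $V$ is simply connected. Its double $Y$ is spin and simply connected, so it embeds in $\R^6$ by Lemma~\ref{lem:five}.

The normal vectors of $N$ in $V$ and of $Y$ in $\R^6$ frame the normal bundle of the resulting embedding of $N$. The spin structure they induce on $N$ extends over $V$. Since $V$ has only one spin structure, the induced one is that of $v$. Lemma~\ref{lem:spin} applies again.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bundles}]
By Theorem~\ref{thm:C3}, applied to each component, there is an Engel CR embedding $f:N\hookrightarrow\C^3$. Choose a chart $b$ of $X$, centred at $0\in\C^3$, such that $b^*J$ is standard at the origin. As $\varepsilon\to0$, the pull-backs of $J$ under $\zeta\mapsto b(\varepsilon\zeta)$ converge to the standard structure, in $C^\infty$ on compact sets. So $b(\varepsilon f)$ is an Engel CR embedding for small $\varepsilon$.

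An oriented circle bundle over a closed oriented $3$-manifold is parallelisable, because its vertical bundle and the tangent bundle of its base are trivial.
\end{proof}

\section{Perturbations: proof of Theorem~\ref{thm:open}}\label{sec:open}

We show that the Engel condition makes the operator $g\mapsto\D^g$ infinitesimally invertible in the sense of Gromov \cite[Section 2.3]{Gromov}. We use the Nash--Moser theorem in the following form \cite[Part III, Theorem 1.1.3]{Hamilton}: a smooth tame map between open subsets of tame Fr\'echet spaces is locally surjective if its derivatives admit a smooth tame family of right inverses. Non-linear differential operators between spaces of sections over a closed manifold are smooth and tame \cite[Part II, Section 2.2]{Hamilton}.

\begin{proof}[Proof of Theorem~\ref{thm:open}]
Fix a complement $Q$ of $\D^f$ in $TN$. Shrink $\mathcal V$ to an open set in which every $g$ is Engel CR and has $\D^g$ transverse to $Q$. Writing $\D^g$ as a graph over $\D^f$ defines a non-linear differential operator of order one,
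\[
\mathcal P:\mathcal V\to C^\infty\big(N,\Hom(\D^f,Q)\big).
\]
It suffices to find right inverses of its linearisations that are given by a differential operator in $g$ and in the prescribed variation.

Fix a non-vanishing section of $\D^f$, which exists because $f$ has an Engel framing. Let $w$ be its lift along $Q$ to $\D^g$, and put $Z=w+iJw$. Let complex vector fields act on $\C^3$-valued functions complex linearly. Then $Zg=0$, and $Z$ spans the kernel of the surjection $dg:TN\otimes\C\to\C^3$. Define
\[
Z_1=[Z,\bar Z]=-2i[w,Jw],\qquad Z_2=[Z,Z_1]=-2i\big([w,[w,Jw]]+i[Jw,[w,Jw]]\big).
\]
The Engel condition says that $[w,Jw]\notin\D^g$ and that, at each point, at least one of the two real brackets in $Z_2$ lies outside $\E$. Therefore $Z,\bar Z,Z_1,Z_2$ is a frame of $TN\otimes\C$. It depends smoothly on the $3$-jet of $g$.

A first-order variation of $\D^g$ is a real homomorphism $\dot\D:\D^g\to TN/\D^g$. The space of these is identified with $\Hom(\D^f,Q)$ by an isomorphism depending smoothly on the $1$-jet of $g$. Evaluating the complexification at $Z$ identifies it in turn with $(TN/\D^g)\otimes\C$. Thus $\dot\D$ is determined by the two complex functions $p$, $q$ in
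\[
\dot\D(Z)\equiv pZ_1+qZ_2\mod\D^g\otimes\C .
\]

Consider a variation of the map of the form $\dot g=\xi g$, where $\xi$ is a complex vector field. Differentiating the identity $Zg=0$ gives $\dot Zg+Z\xi g=0$. Since $\xi Zg=0$, this reads $(\dot Z+[Z,\xi])g=0$. The induced variation of $\D^g$ therefore sends $Z$ to
\[
\dot Z\equiv-[Z,\xi]\mod\D^g\otimes\C .
\]
Given $p$ and $q$, take $\xi=(Zq-p)\bar Z-qZ_1$. Then, modulo $\D^g\otimes\C$,
\[
-[Z,\xi]\equiv-(Zq-p)Z_1+(Zq)Z_1+qZ_2=pZ_1+qZ_2 .
\]
So
\[
\dot\D\longmapsto\big((Zq-p)\bar Z-qZ_1\big)g
\]
is a right inverse of the linearisation of $\mathcal P$ at $g$. It is a linear differential operator whose coefficients are smooth functions of a finite jet of $g$. These right inverses thus form a smooth tame family, and $\mathcal P(\mathcal V)$ contains a neighbourhood of $\mathcal P(f)$. The last assertion holds because embeddings form an open set.
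\end{proof}

\end{document}
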